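\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Local limit theorem without regularity]{Local limit theorem and Edgeworth expansions for inhomogeneous random walks on $GL(d,\R)$ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the logarithm of the norm of a vector under products of independent, not necessarily identically distributed, invertible matrices which contract the projective space on average. For uniformly bounded matrices we give a necessary and sufficient condition for the non-lattice local limit theorem and for the first order Edgeworth expansion. Both hold unless the direction of the vector is asymptotically deterministic. When the direction stays random we obtain expansions of all orders and a local limit theorem on intervals of length $e^{-c\sqrt n}$, also for unbounded matrices with an exponential moment. This removes the regularity, support and connectivity assumptions from recent theorems of Hafouta.
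\end{abstract}
\maketitle

\section{Introduction}
For sums of independent random variables, the local central limit theorem (LLT) and the Edgeworth expansions refine the central limit theorem (CLT), and they need extra hypotheses. The non-lattice LLT requires that the sums stay away from arithmetic progressions. Expansions of all orders require a quantitative form of this, such as Cram\'er's condition, and they fail for iid summands with finitely many values. Here we ask which extra hypotheses are needed for
$$
S_n=\ln\|A_n\cdots A_1x\|,
$$
where the $A_j$ are independent invertible matrices and $x$ is a unit vector.

For iid matrices the theory goes back to Le Page \cite{LP}, see \cite{BL,BQ}. Strong irreducibility and proximality rule out arithmeticity \cite{GU}. Without irreducibility, Barrientos and Malicet \cite{BM} recently proved the LLT with non-arithmeticity as a hypothesis. Expansions of all orders were obtained by Fernando and P\`ene \cite{FP} for Zariski dense walks on split semisimple groups. They use the spectral gap of Li \cite{Li}, which rests on sum-product estimates.

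For matrices which are not identically distributed, growth of the norms was studied in \cite{Go,GK}, and a CLT in $SL(2,\R)$ was proved in \cite{GKM}. Hafouta \cite{H1} obtained Berry--Esseen bounds under an average contraction assumption. The closest work to ours is his paper \cite{H2}. It proves the LLT and the first order expansion for bounded contracting matrices under three more conditions: a uniform lower bound on the mass of small balls centered in the supports, approximate transitivity on the whole projective space, and a condition on the size of the supports. For higher orders it also requires connected supports and a rate in the transitivity condition.

In this paper we show that none of these conditions is needed. For bounded contracting matrices we characterize when the LLT and the first order expansion hold. We prove that they can fail only when $S_n$ is, up to a convergent term, a sum of independent random variables. If the direction of $A_n\cdots A_1x$ keeps a little randomness, we get expansions of all orders. This covers finitely supported laws, the setting of \cite{H2}, and the $SL(2,\R)$ setting of \cite{GK}. It also covers all strongly irreducible and proximal iid matrices with an exponential moment, where to our knowledge the result is new outside the algebraic setting of \cite{FP}.

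Our approach starts from the observation that contraction by itself forces a Cram\'er condition. It holds not for the norm cocycle but for its distortion $\ln\|gy\|-\ln\|gy'\|$ between two directions (Proposition \ref{Cramer}). This plays the role of the non-integrability conditions of Dolgopyat \cite{Do} and Naud \cite{Na}. We apply it to two independent copies of the direction of the walk. If the characteristic function did not decay along a block of time, the Doob martingale of $e^{itS_n}$ would need more quadratic variation than a bounded martingale has.

The rest of the scheme follows earlier work. The cumulant estimate by blocks of bounded variance is due to Dolgopyat and Hafouta \cite{DH1}, and was used for matrices in \cite{H2}. Adapted H\"older norms and the counting of contracting blocks come from \cite{Do,DH2,H2}. The form of our classification is modeled on that of Dolgopyat and Sarig \cite{DS} for elliptic Markov chains. We prove all the versions that we use.

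\section{Preliminaries and main results}
Let $(A_j)_{j\ge1}$ be independent random elements of $GL(d,\R)$, $d\ge2$. The norm on $\R^d$ is Euclidean. We identify nonzero vectors with points of $\bP^{d-1}(\R)$, with the metric $d(y,y')=\|y\wedge y'\|/(\|y\|\|y'\|)\le1$. Put
$$
N(g)=\max(\|g\|,\|g^{-1}\|),\qquad \sigma(g,y)=\ln\frac{\|gy\|}{\|y\|},\qquad G_{a,b}=A_b\cdots A_{a+1},
$$
with $G_{a,a}=I$. The next two assumptions are in force throughout.

\begin{assumption}[Exponential moment]\label{A1}
$\sup_j\E[N(A_j)^{\alpha_0}]<\infty$ for some $\alpha_0>0$.
\end{assumption}

\begin{assumption}[Average logarithmic contraction]\label{A2}
For some $n_0\ge1$ and $\delta>0$, all $a\ge0$ and all $y\ne y'$,
$$
\E\ln\frac{d(G_{a,a+n_0}y,G_{a,a+n_0}y')}{d(y,y')}\le-\delta .
$$
\end{assumption}

We call $(A_j)$ \emph{bounded} if $N(A_j)\le N$ almost surely for a constant $N$. Boundedness and Assumption \ref{A2} are Assumptions 2.1 and 2.2 of \cite{H2}.

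Fix a unit vector $x$. Let $X_j=G_{0,j}x\in\bP^{d-1}(\R)$ and
$$
S_n=\sigma(G_{0,n},x),\quad \bar S_n=S_n-\E S_n,\quad \sigma_n^2=\operatorname{Var}(S_n),\quad f_n(t)=\E e^{itS_n}.
$$
Let $X_j'$ be an independent copy of $X_j$. We measure the randomness of the direction by
$$
\beta_j=\E\, d(X_j,X_j')^2,\qquad D_n=\sum_{j=1}^n\beta_j\qquad(n\le\infty).
$$
We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

\begin{theorem}[LLT and first order expansion]\label{LLT}
Suppose that $(A_j)$ is bounded and $\sigma_n\to\infty$. The following are equivalent.

(i) If $F$ is continuous with compact support, or is the indicator of a bounded interval, then
$$
\lim_{n\to\infty}\sup_{u\in\R}\Big|\sigma_n\E F(S_n-u)-\varphi\Big(\frac{u-\E S_n}{\sigma_n}\Big)\int F(y)\,dy\Big|=0 .
$$

(ii) We have
$$
\sup_{s\in\R}\Big|\bP(\bar S_n\le s\sigma_n)-\Phi(s)-\frac{\E \bar S_n^3}{6\sigma_n^3}(1-s^2)\varphi(s)\Big|=o(\sigma_n^{-1}).
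$$

(iii) $f_n(t)\to0$ for every $t\neq0$.
\end{theorem}

In \cite[Theorem 2.7]{H2} the correction term is printed with the polynomial $s^3-3s$, which belongs to the expansion of the density. The term for the distribution function is the one in (ii).

Our second result says when these conditions hold.

\begin{theorem}[The only obstruction]\label{Obs}
Suppose that $(A_j)$ is bounded.

(a) If $D_\infty=\infty$, then $\sigma_n\to\infty$ and (i)--(iii) hold.

(b) If $D_\infty<\infty$, there are deterministic points $x_j$ with $\sum_j\E\, d(X_j,x_j)^2<\infty$ such that, with the independent variables $\zeta_j=\sigma(A_j,x_{j-1})$, the sequence $\bar S_n-\sum_{j\le n}(\zeta_j-\E\zeta_j)$ converges in $L^2$. For a real $t$, if $\sum_j(1-|\E e^{it\zeta_j}|)=\infty$ then $f_n(t)\to0$. Otherwise $e^{it(S_n-c_n)}$ converges in $L^2$ for some constants $c_n$.
\end{theorem}

A little growth of $D_n$ gives much more.

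\begin{theorem}[Expansions of all orders]\label{High}
Suppose that one of the following holds:

(H1) $\liminf_n D_n/n>0$;

(H2) $(A_j)$ is bounded and $D_n/\ln^2(2+\sigma_n)\to\infty$.

\noindent Then $\sigma_n\to\infty$, and $\sigma_n^2\asymp n$ under (H1). There are polynomials $P_{j,n}$ of degree at most $3j-1$, with coefficients bounded in $n$, such that for every $p\ge1$,
\begin{equation}\label{exp}
\sup_{s\in\R}\Big|\bP(\bar S_n\le s\sigma_n)-\Phi(s)-\sum_{j=1}^p\sigma_n^{-j}P_{j,n}(s)\varphi(s)\Big|=O(\sigma_n^{-p-1}).
\end{equation}
Moreover, for some $\vartheta>0$, uniformly in $u\in\R$ and $e^{-\vartheta\sqrt{D_n}}\le\ell\le1$,
\begin{equation}\label{short}
\frac{\sigma_n}{\ell}\,\bP(u\le S_n\le u+\ell)-\varphi\Big(\frac{u-\E S_n}{\sigma_n}\Big)\longrightarrow0 .
\end{equation}
\end{theorem}

All three theorems rest on one inequality. Put
$$
\psi_t(y,y')=\min(1,|t|d(y,y')),\quad \beta_j(t)=\E\,\psi_t(X_j,X_j')^2,\quad D_n(t)=\sum_{j=1}^n\beta_j(t).
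$$
Note that $D_n(t)\ge\min(1,t^2)D_n$.

\begin{theorem}[Decay of the characteristic function]\label{Key}
There are $C,c>0$ such that for all $x$, $n$, $t\in\R$ and $\eps\in(0,1]$,
\begin{equation}\label{key1}
|f_n(t)|\le C\exp\Big(-c\,\frac{D_n(t)-\eps n}{\ln((2+|t|)/\eps)}\Big).
\end{equation}
If $(A_j)$ is bounded, then also
\begin{equation}\label{key2}
|f_n(t)|\le C\exp\Big(-c\,\frac{D_n(t)}{\ln(2+|t|)}\Big).
\end{equation}
\end{theorem}

In the algebraic iid setting of \cite{Li} the decay rate in $n$ has no logarithmic loss in $t$. We do not recover that.

\subsection{Verification of the assumptions}
If $U$ and $U'$ both have the law of $X_j$, with any joint law, then the triangle inequality through an independent third copy gives
\begin{equation}\label{couple}
\|\psi_t(U,U')\|_{2}\le2\beta_j(t)^{1/2}.
\end{equation}

\begin{corollary}\label{Cor}
Under Assumption \ref{A1}, the conclusions of Theorem \ref{High} hold for every $x$, with $D_n\asymp\sigma_n^2\asymp n$, in each of the following cases.

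(a) Assumption \ref{A2} holds, and $\inf_{a,y}\E\, d(G_{a,a+m}y,G'_{a,a+m}y)^2>0$ for some $m$, where $G'$ is an independent copy of $G$.

(b) The $A_j$ are iid, Assumption \ref{A2} holds, and no line is almost surely invariant. This includes all strongly irreducible and proximal laws.

(c) The laws of the $A_j$ lie in a weakly compact set $\mathcal K$ of laws on $SL(2,\R)$ with a uniform exponential moment, and for some $m$ the following holds. If $\mu$ is a convolution of $m$ elements of $\mathcal K$, there are no probability measures $\nu_1,\nu_2$ on $\bP^1(\R)$ with $g\nu_1=\nu_2$ for $\mu$-almost every $g$.
\end{corollary}

\begin{proof}
(a) Apply \eqref{couple} to $G_{a,a+m}X_a$ and $G'_{a,a+m}X_a$. This gives $\inf_{j\ge m}\beta_j>0$.

(b) Let $\nu$ be a stationary measure. It is not a point mass, and $X_j$ converges to $\nu$ in law by Lemma \ref{contr} below. So $\beta_j\to\iint d(y,y')^2\,d\nu\,d\nu>0$. For strongly irreducible and proximal laws, Assumption \ref{A2} follows from Le Page's contraction theorem \cite[Part A, Chapter V]{BL}.

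(c) Apply the growth and large deviation theorems of \cite[Section 1.1]{GK} to products of $m$ matrices. For $d=2$ their condition on unions of subspaces follows from the one on measures. They give $\lambda,\lambda'>0$ such that $\bP(\sigma(G_{a,a+mn},y)<\lambda n)\le e^{-\lambda'n}$ for large $n$, uniformly in $a$ and $y$. Since $\|\sigma(G_{a,a+mn},y)\|_2=O(n)$, the mean is at least $\lambda n/2$ for large $n$. In $SL(2,\R)$ we have $d(gy,gy')=e^{-\sigma(g,y)-\sigma(g,y')}d(y,y')$, so Assumption \ref{A2} holds. Finally, $\iint d(gy,g'y)^2\,d\mu(g)\,d\mu(g')$ is continuous in $(\mu,y)$, and it is positive by the hypothesis for point masses. By compactness (a) applies.
\end{proof}

The second half of \cite[Assumption 2.4]{H2} says that $G_{a,a+m}y$ enters any given ball of radius $1/4$ with probability bounded below, for some $m$. Taking balls around two orthogonal lines gives (a). So Corollary \ref{Cor} contains Theorems 2.6--2.8 of \cite{H2}. Example \ref{Ex} shows that the LLT can fail when $D_\infty<\infty$, and that $D_n\asymp\ln\sigma_n$ does not suffice for Theorem \ref{High}. We do not know the exact threshold between $\ln\sigma_n$ and $\ln^2\sigma_n$.

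\section{Contraction, distortion and growth of the variance}
In Sections 3 and 4, unless stated otherwise, $C,c>0$ depend only on the constants in Assumptions \ref{A1} and \ref{A2}, and on $N$ in the bounded case. So all estimates apply to shifted sequences and arbitrary starting points. Let $\cF_j$ be generated by $A_1,\dots,A_j$. We use the elementary bounds
\begin{equation}\label{elem}
\begin{gathered}
|\sigma(g,y)|\le\ln N(g),\qquad |\sigma(g,y)-\sigma(g,y')|\le2N(g)^2d(y,y'),\\
N(g)^{-4}d(y,y')\le d(gy,gy')\le N(g)^4d(y,y').
\end{gathered}
\end{equation}
Given $a\ge0$ and $y\ne y'$, write
$$
d_l=d(G_{a,a+l}y,G_{a,a+l}y'),\qquad \Delta_l=\sigma(G_{a,a+l},y)-\sigma(G_{a,a+l},y').
$$
The first lemma is Le Page's classical estimate, compare \cite[Lemma 3.1]{H2}.

\begin{lemma}\label{contr}
There are $\alpha\in(0,1/2]$ and $\gamma\in(0,1)$ with $8\alpha\le\alpha_0$ such that
$$
\E d_l^{2\alpha}\le C\gamma^{2l}d_0^{2\alpha},\qquad \E d_l^{\alpha}\le C\gamma^{l}d_0^{\alpha},\qquad \E|\Delta_l|^{2\alpha}\le Cd_0^{2\alpha}.
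$$
\end{lemma}
\begin{proof}
By \eqref{elem}, $Y=\ln(d_{n_0}/d_0)$ has a uniform exponential moment. So $\E e^{2\alpha Y}\le1-2\alpha\delta+C\alpha^2<1$ for small $\alpha$. Iterating, and using \eqref{elem} for the fewer than $n_0$ remaining steps, gives the first bound, and the second follows. For the third, use $|\Delta_l|^{2\alpha}\le\sum_{i<l}(2N(A_{a+i+1})^2d_i)^{2\alpha}$ and independence.
\end{proof}

Contraction controls only a small moment of $d_l$. The next lemma lets us handle the first moment.

\begin{lemma}\label{interp}
Let $T=\max(1,|t|)$ and $e_{a,l}(y,y')=\E\,\psi_t(G_{a,a+l}y,G_{a,a+l}y')$. Then
$$
\|e_{a,l}(X_a,X_a')\|_2\le CT\gamma^{l/4}\big(\beta_a(t)^{1/2}+\beta_{a+l}(t)^{1/2}\big).
$$
\end{lemma}
\begin{proof}
Fix $y\ne y'$ and $t\ne0$, and put $q_l=\min(1,|t|d_l)$. Since $q_0\ge|t|d_0/T$, we have $q_l/q_0\le Td_l/d_0$. By Markov's inequality, $\bP(q_l>\gamma^{l/2}q_0)\le CT\gamma^{l/2}$. By Cauchy--Schwarz,
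$$
\E q_l\le\gamma^{l/2}q_0+CT\gamma^{l/4}\|q_l\|_2 .
$$
Now take the $L^2$ norm over $(y,y')=(X_a,X'_a)$, with $X_a'$ independent of all the $A_j$. Apply \eqref{couple} to $G_{a,a+l}X_a$ and $G_{a,a+l}X'_a$.
\end{proof}

\begin{proposition}[Cram\'er condition for the distortion]\label{Cramer}
There are $c_1\in(0,1)$ and $L_1$ such that for all $a$, $y\ne y'$, $t\in\R$, $z\in\mathbb C$ and $k\ge L_1\ln(2+|t|)$,
$$
\E|e^{it\Delta_k}-z|\ge c_1\psi_t(y,y').
$$
\end{proposition}
\begin{proof}
By Lemma \ref{contr} there is $R\ge1$ such that $\bP(|\Delta_k|>Rd_0)\le1/20$ for all $a,k,y,y'$. Put $c_0=e^{-R}/5$. Choose $k_0$ such that $\bP(d_k>c_0d_0)\le1/20$ for all $a,y,y'$ and $k\ge k_0$.

\emph{Step 1.} We claim that
\begin{equation}\label{anti}
\bP(|\Delta_k-s|\le c_0d_0)\le3/20\qquad(s\in\R,\ k\ge k_0).
\end{equation}
Take $y,y'$ of unit length. The deterministic vectors $v_\pm=y\pm e^sy'$ satisfy $\|v_\pm\|\ge d_0$. With $g=G_{a,a+k}$,
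$$
\frac{gv_\pm}{\|gy\|}=\frac{gy}{\|gy\|}\pm e^{s-\Delta_k}\frac{gy'}{\|gy'\|}.
$$
For one of the two signs this vector has norm at most $\sqrt2\,d_k+|e^{s-\Delta_k}-1|$. If $d_k\le c_0d_0$ and $|\Delta_k-s|\le c_0d_0$, this is at most $4c_0d_0$. For that sign,
$$
\sigma(g,v_\pm)-\sigma(g,y)\le\ln(4c_0)<-R .
$$
By the choice of $R$, applied to the pairs $(v_\pm,y)$, each of these two events has probability at most $1/20$. This proves \eqref{anti}.

\emph{Step 2.} Suppose $|t|d_0\le1/R$ and $k\ge k_0$. Let $\Delta_k'$ be an independent copy of $\Delta_k$. By \eqref{anti} and the choice of $R$, we have $c_0d_0<|\Delta_k-\Delta'_k|\le2Rd_0$ with probability at least $3/4$. Since $|e^{i\theta}-1|\ge2|\theta|/\pi$ for $|\theta|\le\pi$,
\begin{equation}\label{smallscale}
\E|e^{it\Delta_k}-z|\ge\tfrac12\E|e^{it\Delta_k}-e^{it\Delta'_k}|\ge\tfrac15c_0|t|d_0 .
\end{equation}

\emph{Step 3.} Suppose $d_0>\lambda:=1/(R|t|)$, and let $\tau=\min\{l:d_l\le\lambda\}$. For large $L_1$,
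$$
\bP(\tau>k-k_0)\le C\gamma^{k-k_0}\lambda^{-\alpha}\le1/4 .
$$
Next we bound the overshoot. For each $m\ge0$, the expected number of $l$ with $2^m\lambda<d_l\le2^{m+1}\lambda$ is at most $C$. This follows from the strong Markov property at the first such $l$ and the bound $\bP(d_i>d_0/2)\le C\gamma^i$. Hence, by \eqref{elem} and independence, for $\theta\in(0,1)$,
\begin{align*}
\bP(d_\tau<\theta\lambda)&\le\sum_l\bP\big(d_l>\lambda,\ N(A_{a+l+1})^4>d_l/(\theta\lambda)\big)\\
&\le C\theta^\alpha\sum_l\E\big[(\lambda/d_l)^\alpha;\,d_l>\lambda\big]\le C\theta^\alpha .
\end{align*}
Fix $\theta$ so that this is at most $1/4$. With probability at least $1/2$ we have $\tau\le k-k_0$ and $\theta/R\le|t|d_\tau\le1/R$. On this event, condition on the first $\tau$ matrices. Then $\Delta_k-\Delta_\tau$ is the distortion, over $k-\tau\ge k_0$ steps, of a pair at distance $d_\tau$. Applying \eqref{smallscale} with $ze^{-it\Delta_\tau}$ in place of $z$ gives $\E|e^{it\Delta_k}-z|\ge c_0\theta/(10R)$.
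\end{proof}

Finally, the variance is almost additive. Put $Z_{a,b}(y)=\sigma(G_{a,b},y)-\E(S_b-S_a)$.

\begin{lemma}\label{var}
In the bounded case there are numbers $0=V_0\le V_1\le\cdots$ with $V_j-V_{j-1}\le C$ such that, for all $a\le b$ and $y$, both $\|Z_{a,b}(y)\|_2$ and the standard deviation of $Z_{a,b}(y)$ are within $C$ of $\sqrt{V_b-V_a}$. In particular $|\sigma_n-\sqrt{V_n}|\le C$.
\end{lemma}
\begin{proof}
Let $\xi_i=\sigma(A_i,X_{i-1})$. By \eqref{elem} and Lemma \ref{contr}, $|\E[\xi_i|\cF_j]-\E\xi_i|\le C\gamma^{i-j}$ for $i>j$. So
$$
m_j=\bar S_j+\sum_{i>j}(\E[\xi_i|\cF_j]-\E\xi_i)
$$
is a martingale with bounded increments, $m_0=0$ and $|m_j-\bar S_j|\le C$. Put $V_j=\E m_j^2$. We have $\|\Delta_l\|_2\le C\sum_i\|d_i\|_2\le C$ and $Z_{a,b}(X_a)=\bar S_b-\bar S_a$. Therefore $\|Z_{a,b}(y)-(m_b-m_a)\|_2\le C$.
\end{proof}

\section{Upper bounds on the characteristic functions}
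Let $[h]$ be the $\alpha$-H\"older constant of $h:\bP^{d-1}(\R)\to\mathbb C$. Define
$$
\cL^t_{a,b}h(y)=\E\big[e^{it\sigma(G_{a,b},y)}h(G_{a,b}y)\big].
$$
Then $\cL^t_{a,b}=\cL^t_{a,j}\cL^t_{j,b}$ for $a\le j\le b$, and $f_n(t)=\cL^t_{0,n}1(x)$. By Lemma \ref{contr}, $[\cL^0_{a,b}h]\le C\gamma^{b-a}[h]$.

\subsection{The characteristic function around the origin}
Let $B_n=1+\sigma_n^2$ in the bounded case and $B_n=n$ otherwise.

\begin{proposition}\label{origin}
There is $r>0$ such that on $|z|\le r$ we have $\E e^{z\bar S_n}=e^{\Lambda_n(z)}$, where $\Lambda_n$ is analytic, $\Lambda_n(0)=0$ and $|\Lambda_n|\le CB_n$.
\end{proposition}
\begin{proof}
Choose $k_1$ such that $[\cL^0_{a,b}h]\le[h]/4$ when $b-a\ge k_1$. We first cut $(0,n]$ into at most $CB_n$ intervals $(a,b]$, all but the leftmost of length at least $k_1$, on which
\begin{equation}\label{JN}
\sup_y\E e^{c|Z_{a,b}(y)|}\le C .
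\end{equation}
For $B_n=n$, intervals of length $k_1$ will do, by Assumption \ref{A1}.

In the bounded case, go from right to left and close an interval as soon as $b-a\ge k_1$ and $V_b-V_a\ge1$. There are at most $1+V_n$ intervals, and $V_b-V_a\le C$ on each. By Lemma \ref{var} there is $R_1$ with $\bP(|Z_{a',b'}(y)|>R_1)\le1/4$ for all $a\le a'\le b'\le b$ and all $y$. Stopping when $|Z_{a',j}(y)|$ first exceeds $2R_1$, as in Ottaviani's inequality, gives
$$
\bP\Big(\max_{a'\le j\le b}|Z_{a',j}(y)|>2R_1\Big)\le1/3 .
$$
The increments are at most $2\ln N$. So the strong Markov property yields $\bP(|Z_{a,b}(y)|>m(2R_1+2\ln N))\le3^{-m}$, which proves \eqref{JN}.

On one such interval write $Z=Z_{a,b}$ and $\cT_zh(y)=\E[e^{zZ(y)}h(G_{a,b}y)]$. For $|z|\le1$,
$$
|e^{zZ(y)}-e^{zZ(y')}|\le2|\Delta_{b-a}|^\alpha e^{|z|\max(|Z(y)|,|Z(y')|)} .
$$
By Cauchy--Schwarz, \eqref{JN} and Lemma \ref{contr}, the operators $\cT_z$ are uniformly bounded for the norm $\|h\|_\infty+[h]$ on a fixed disc. They are analytic in $z$, so $\|\cT_z-\cT_0\|\le C|z|$ by Schwarz's lemma.

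Suppose $h(x)=1$ and $[h]\le1/4$. For $|z|\le r$ with $r$ small, $\lambda=\cT_zh(x)$ satisfies $|\lambda-1|\le1/4+Cr\le1/2$. If $b-a\ge k_1$, then also $[\cT_zh]\le1/16+Cr\le1/8$, so $\cT_zh/\lambda$ satisfies the same two conditions as $h$. Start with $h=1$ and apply the operators from right to left. This writes $\E e^{z\bar S_n}$ as a product of at most $CB_n$ analytic functions $\lambda_i(z)$ with $\lambda_i(0)=1$ and $|\lambda_i-1|\le1/2$. Take $\Lambda_n=\sum_i\ln\lambda_i$.
\end{proof}

By Cauchy's estimates, the cumulants $\kappa_{m,n}=\Lambda_n^{(m)}(0)$ satisfy
\begin{equation}\label{cum}
|\kappa_{m,n}|\le Cm!\,r^{-m}B_n,\qquad |\Lambda_n(it)+\tfrac12t^2\sigma_n^2|\le CB_n|t|^3\quad(|t|\le r/2).
\end{equation}
In the bounded case it follows that, for some $r_1\in(0,1]$,
\begin{equation}\label{gauss}
|f_n(t)|\le Ce^{-t^2\sigma_n^2/4}\qquad(|t|\le r_1).
\end{equation}

\subsection{The characteristic function away from $0$: proof of Theorem \ref{Key}}
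Let $T\ge1$ and $|t|\le T$. Since $|e^{it\Delta}-1|\le2|t\Delta|^\alpha$, Lemma \ref{contr} gives the Lasota--Yorke inequality
\begin{equation}\label{LY}
[\cL^t_{a,b}h]\le C_1\big(T\|h\|_\infty+\gamma^{b-a}[h]\big).
\end{equation}
Put
$$
\|h\|_T=\max\Big(\|h\|_\infty,\frac{[h]}{4C_1T}\Big),\qquad \rho^t_{a,b}=\sup_{\|h\|_T\le1}\E|\cL^t_{a,b}h(X_a)| .
$$

\begin{lemma}\label{norm}
We always have $\|\cL^t_{a,b}\|_T\le C$. There is $k_2$ such that for $k_2\le k\le b-a$,
$$
\|\cL^t_{a,b}\|_T\le1\qquad\text{and}\qquad\|\cL^t_{a,b}\|_T\le\max\big(\tfrac12,\ \rho^t_{a+k,b}+CT\gamma^k\big).
$$
\end{lemma}
\begin{proof}
Let $\|h\|_T\le1$. Then $\|\cL^t_{a,b}h\|_\infty\le1$. By \eqref{LY}, $[\cL^t_{a,b}h]/(4C_1T)\le1/4+C_1\gamma^{b-a}$, which is at most $1/2$ if $b-a\ge k_2$. The function $u=\cL^t_{a+k,b}h$ has $[u]\le CT$. Comparing $G_{a,a+k}y$ with $G_{a,a+k}X_a=X_{a+k}$ gives
$$
|\cL^t_{a,b}h(y)|\le\E|u(G_{a,a+k}y)|\le\E|u(X_{a+k})|+CT\gamma^k .\qedhere
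$$
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{block}
Let $T=\max(1,|t|)$. Take either $\eps\in(0,1]$ and $k=\lceil L\ln((2+|t|)/\eps)\rceil$, or, in the bounded case, $\eps=0$ and $k=\lceil L\ln(2+|t|)\rceil$. If $L$ is a large enough constant, then there is a constant $C_2\ge1$ such that
$$
\rho^t_{a,b}>\tfrac34\quad\Longrightarrow\quad\sum_{j=a}^b(\beta_j(t)-\eps)\le C_2k .
$$
\end{lemma}
\begin{proof}
Since $\beta_j(t)\le1$, we may assume $b-a\ge k$. Choose $h$ with $\|h\|_T\le1$ and $\E|\cL^t_{a,b}h(X_a)|>3/4$. For $a\le j\le b$ put
$$
u_j=\cL^t_{j,b}h,\qquad M_j=e^{itS_j}u_j(X_j)=\E[e^{itS_b}h(X_b)|\cF_j].
$$
Then $[u_j]\le CT$. Also $(M_j)$ is a martingale with $|M_j|\le1$, so $\E|M_j|>3/4$ for all $j$. By orthogonality of the increments, $\omega_j=\|M_{j+k}-M_j\|_2$ satisfies
\begin{equation}\label{energy}
\sum_{j=a}^{b-k}\omega_j^2\le k .
\end{equation}

Fix $j\in[a,b-k]$ and let $g=G_{j,j+k}$. Define
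$$
Y(y)=e^{it\sigma(g,y)}u_{j+k}(gy),\qquad q_j(y)=\E|Y(y)-u_j(y)|,
$$
$$
E_j(y,y')=\E|u_{j+k}(gy)-u_{j+k}(gy')| .
$$
Note that $q_j(X_j)=\E[\,|M_{j+k}-M_j|\,|\cF_j]$, so $\|q_j(X_j)\|_2\le\omega_j$. For every $y'$, if $L$ is large, then $\E|Y(y')|\ge\E|M_{j+k}|-CT\gamma^k\ge1/2$. Hence
\begin{equation}\label{low}
|u_j(y')|\ge\tfrac12-q_j(y').
\end{equation}
With $\Delta=\sigma(g,y)-\sigma(g,y')$ we have
$$
|e^{it\Delta}Y(y')-Y(y)|=|u_{j+k}(gy')-u_{j+k}(gy)| .
$$
Therefore, by Proposition \ref{Cramer},
$$
c_1\psi_t(y,y')|u_j(y')|\le\E|e^{it\Delta}u_j(y')-u_j(y)|\le q_j(y)+q_j(y')+E_j(y,y').
$$
Together with \eqref{low} and $c_1\psi_t\le1$, this gives
$$
\tfrac12c_1\psi_t(y,y')\le q_j(y)+2q_j(y')+E_j(y,y').
$$
Taking the $L^2$ norm over $(y,y')=(X_j,X_j')$, we arrive at
\begin{equation}\label{main}
\tfrac12c_1\beta_j(t)^{1/2}\le3\omega_j+\|E_j(X_j,X_j')\|_2 .
\end{equation}

Suppose first that $\eps>0$. For large $L$ we have $E_j\le CT\gamma^k\le c_1\sqrt\eps/4$. So $\beta_j(t)\le C\omega_j^2+\eps$. Sum over $j\le b-k$ using \eqref{energy}, and bound each of the last $k$ terms by $1$.

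Now suppose that $(A_j)$ is bounded and $\eps=0$. By \eqref{elem},
$$
|e^{it\sigma(A_i,z)}-e^{it\sigma(A_i,z')}|\le C\psi_t(z,z').
$$
Write $u_{j+k}$ as an expectation and compare the two products of phases factor by factor. Using Lemma \ref{contr} for the term containing $h$, we get
$$
E_j(y,y')\le C\sum_{l=k}^{b-j}e_{j,l}(y,y')+CT\gamma^{b-j}.
$$
Put $H=(\sum_{j=a}^b\beta_j(t))^{1/2}$. By Lemma \ref{interp} and Minkowski's inequality,
$$
\Big(\sum_{j=a}^{b-k}\|E_j(X_j,X_j')\|_2^2\Big)^{1/2}\le CT\gamma^{k/4}(H+1).
$$
Take the $\ell^2$ norm of \eqref{main} over $a\le j\le b-k$. With \eqref{energy}, this gives
$$
\tfrac12c_1(H-\sqrt k)\le3\sqrt k+CT\gamma^{k/4}(H+1).
$$
For large $L$ we have $CT\gamma^{k/4}\le c_1/4$, and so $H^2\le C_2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Key}]
Take $T,\eps,k$ as in Lemma \ref{block}, and let $w_j=\beta_j(t)-\eps\le1$. Suppose $\sum_{a<j\le b}w_j\ge(C_2+1)k$. Then $b-a\ge k$ and $\sum_{j=a+k}^bw_j>C_2k$, so $\rho^t_{a+k,b}\le3/4$. By Lemma \ref{norm}, $\|\cL^t_{a,b}\|_T\le7/8$ if $L$ is large.

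Cut $(0,n]$ from the left, closing an interval as soon as the sum of the $w_j$ over it reaches $(C_2+1)k$. The sum over each closed interval, and over the remainder, is at most $(C_2+2)k$. So the number $m$ of closed intervals satisfies
$$
m\ge\frac{D_n(t)-\eps n}{(C_2+2)k}-1 .
$$
The operator of the remainder has norm at most $C$. Hence $|f_n(t)|\le C(7/8)^m$, which gives \eqref{key1} and \eqref{key2}.
\end{proof}

\subsection{Two nearby frequencies}
If $D_n$ grows slowly or stays bounded, \eqref{key2} does not beat $1/\sigma_n$. We then use that the peaks of $|f_n|$ have width $O(1/\sigma_n)$.

\begin{proposition}\label{two}
In the bounded case, for each $T\ge1$ there is $w_T>0$ such that for $s,t\in[-T,T]$ with $|t-s|\le w_T$,
$$
|f_n(s)f_n(t)|\le Ce^{-c(t-s)^2\sigma_n^2}.
$$
\end{proposition}
\begin{proof}
Let $w=t-s\ne0$ and $\eta=10^{-3}$. We choose a large constant $K$, then $k\geq k_2$ large depending on $T$, and then $w_T\le r_1$ small. We claim that
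\begin{equation}\label{claim}
V_b-V_a\ge Kw^{-2}\quad\Longrightarrow\quad\min\big(\|\cL^s_{a,b}\|_T,\|\cL^t_{a,b}\|_T\big)\le1-\eta .
\end{equation}
Here $b-a\ge2k$, because $w_T$ is small and the increments of $V$ are bounded.

Suppose that \eqref{claim} fails, and put $a'=a+k$. By Lemma \ref{norm}, for $v\in\{s,t\}$ there is $h_v$ with $\|h_v\|_T\le1$ such that $U_v=\cL^v_{a',b}h_v(X_{a'})$ has $\E|U_v|\ge1-2\eta$. The variable $Y_v=e^{iv(S_b-S_{a'})}h_v(X_b)$ has modulus at most $1$ and $\E[Y_v|\cF_{a'}]=U_v$. Hence $\|Y_v-U_v\|_2^2\le4\eta$. With $h=h_t\overline{h_s}$ it follows that
\begin{equation}\label{big}
\E|\cL^w_{a',b}h(X_{a'})|=\E\big|\E[Y_t\overline{Y_s}|\cF_{a'}]\big|\ge\E|U_tU_s|-4\sqrt\eta\ge1-4\eta-4\sqrt\eta>\tfrac34 .
\end{equation}

On the other hand, $\cL^w_{b-k,b}h$ is within $Ck|w|$ of $\cL^0_{b-k,b}h$. The latter is within $CT\gamma^k$ of a constant of modulus at most $1$. By Lemma \ref{var}, if $w_T$ is small, the standard deviation of $\sigma(G_{a',b-k},y)$ is at least $\sqrt K/(2|w|)$ for every $y$. So \eqref{gauss}, applied to the shifted sequence, gives
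$$
\|\cL^w_{a',b}h\|_\infty\le Ce^{-K/16}+CT\gamma^k+Ck|w|\le\tfrac12 .
$$
This contradicts \eqref{big} and proves \eqref{claim}.

Cut $(0,n]$ into intervals with $Kw^{-2}\le V_b-V_a\le Kw^{-2}+C$ and a remainder. There are at least $cw^2V_n-1$ such intervals. On each of them both operators have norm at most $1$, and one has norm at most $1-\eta$. Since $V_n\ge\sigma_n^2/2-C$, the proposition follows.
\end{proof}

\section{The local limit theorem: proof of Theorems \ref{LLT} and \ref{Obs}}
We first record the standard passage from cumulants to expansions. Put $\lambda_{m,n}=\kappa_{m,n}/\sigma_n^2$, and define polynomials $Q_{j,n}$ and $P_{j,n}$ by
$$
\exp\Big(\sum_{m\ge3}\frac{\lambda_{m,n}}{m!}w^mv^{m-2}\Big)=1+\sum_{j\ge1}Q_{j,n}(w)v^j,\qquad P_{j,n}\varphi=Q_{j,n}\Big(-\frac{d}{ds}\Big)\Phi .
$$
In particular $P_{1,n}(s)=\lambda_{3,n}(1-s^2)/6$.

\begin{lemma}\label{Esseen}
Suppose that $\sigma_n\to\infty$ and $B_n=O(\sigma_n^2)$. Then the coefficients of $P_{j,n}$ are bounded in $n$, and there is $r_0\in(0,1]$ such that the following holds for large $n$. We have $|f_n(t)|\le e^{-t^2\sigma_n^2/4}$ for $|t|\le r_0$. For all $T\ge1$, the left side of \eqref{exp} is at most
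$$
C_p\Big(\sigma_n^{-p-1}+\frac1{T\sigma_n}+\int_{r_0\le|t|\le T}|f_n(t)|\,dt\Big).
$$
\end{lemma}
\begin{proof}
By \eqref{cum}, $|\lambda_{m,n}|\le Cm!\,r^{-m}$. Let $g(v)=\sum_{m\ge3}\lambda_{m,n}(i\xi)^mv^{m-2}/m!$, so that
$$
\E e^{i\xi\bar S_n/\sigma_n}=e^{-\xi^2/2+g(1/\sigma_n)}\qquad(|\xi|\le r\sigma_n/2).
$$
If $r_0$ is small and $|\xi v|\le r_0$, then $|g(v)|\le\xi^2/4$ and $|g^{(j)}(v)|\le C_j|\xi|^{j+2}$. This gives the bound on $f_n$. By Taylor's formula for $e^g$, for $|\xi|\le r_0\sigma_n$,
$$
\Big|\E e^{i\xi\bar S_n/\sigma_n}-e^{-\xi^2/2}\Big(1+\sum_{j\le p}\frac{Q_{j,n}(i\xi)}{\sigma_n^{j}}\Big)\Big|\le C_p\frac{|\xi|^{p+3}+|\xi|^{3p+3}}{\sigma_n^{p+1}}e^{-\xi^2/4}.
$$
The subtracted term is the Fourier--Stieltjes transform of the approximant in \eqref{exp}. Its contribution from $|\xi|\ge r_0\sigma_n$ is smaller than any power of $1/\sigma_n$. Now apply Esseen's smoothing inequality \cite[XVI.3]{Fe} on $|\xi|\le T\sigma_n$.
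\end{proof}

\begin{proof}[Proof of Theorem \ref{LLT}]
(iii)$\Rightarrow$(ii). We first show that $f_n\to0$ uniformly on compact subsets of $\R\setminus\{0\}$. If $D_\infty=\infty$, this follows from \eqref{key2}. Otherwise $\beta_m\to0$. For $n\ge m$ and $|t|\le T$ we have $f_n(t)=\E[e^{itS_m}u(X_m)]$, where $u=\cL^t_{m,n}1$ satisfies $|u|\le1$ and $[u]\le C_1T$. Replacing $u(X_m)$ by its mean gives
$$
|f_n(t)|\le|f_m(t)|+C_1T\beta_m^{\alpha/2}.
$$
Given $0<|t_0|<T$ and $\eta>0$, choose $m$ such that the right side is less than $\eta$ at $t_0$. By continuity of $f_m$, we get $|f_n|<\eta$ on a neighborhood of $t_0$ for all $n\ge m$. Compactness gives the uniform convergence.

Let $J\subset\{r_0\le|t|\le T\}$ be a closed interval of length at most $w_T$, and let $t_n$ maximize $|f_n|$ on $J$. By Proposition \ref{two}, for $t\in J$,
$$
|f_n(t)|^3\le|f_n(t_n)|\,|f_n(t)f_n(t_n)|\le C|f_n(t_n)|e^{-c(t-t_n)^2\sigma_n^2}.
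$$
Hence $\sigma_n\int_J|f_n|\le C|f_n(t_n)|^{1/3}\to0$. Finitely many such intervals cover $\{r_0\le|t|\le T\}$. Apply Lemma \ref{Esseen} with $p=1$, and let $n\to\infty$ and then $T\to\infty$.

(ii)$\Rightarrow$(i). By \eqref{cum}, $\E\bar S_n^3=O(\sigma_n^2)$. So the correction term changes by $O(\sigma_n^{-2})$ over an interval of length $O(1/\sigma_n)$. Subtracting (ii) at the two endpoints gives (i) for indicators of intervals. For continuous $F$, approximate from above and below by step functions.

(i)$\Rightarrow$(iii). Let $t\ne0$, $h=2\pi/|t|$ and $F(y)=e^{ity}\max(0,1-|y|/h)$. Then $\int F=0$ and $\sum_{m\in\mathbb Z}F(y-mh)=e^{ity}$, so $f_n(t)=\sum_m\E F(S_n-mh)$. By (i), the $O(K\sigma_n)$ terms with $|mh-\E S_n|\le K\sigma_n$ contribute $o(1)$. The other terms contribute at most $\bP(|\bar S_n|>K\sigma_n-h)$. By Chebyshev's inequality, $\limsup_n|f_n(t)|\le K^{-2}$ for every $K$.
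\end{proof}

\begin{proof}[Proof of Theorem \ref{Obs}]
(a) By \eqref{key2}, $f_n(t)\to0$ for all $t\ne0$. Since $|f_n(t)|\ge1-t^2\sigma_n^2/2$ and $t$ can be arbitrarily small, $\sigma_n\to\infty$. Now apply Theorem \ref{LLT}.

(b) By Fubini's theorem there are points $x_j$ with $\E\,d(X_j,x_j)^2\le\beta_j$. Put $W_j=\sigma(A_j,X_{j-1})-\zeta_j$. By \eqref{elem}, $\|W_j\|_2\le C\beta_{j-1}^{1/2}$. Also $\E[W_{j+l+1}|\cF_j]=\chi(X_j)$ for a function $\chi$ with $|\chi(y)-\chi(y')|\le Ce_{j,l}(y,y')$, where $e_{j,l}$ is taken at $t=1$. Lemma \ref{interp} gives
$$
|\operatorname{Cov}(W_j,W_{j+l+1})|\le C\gamma^{l/4}\beta_{j-1}^{1/2}\big(\beta_j^{1/2}+\beta_{j+l}^{1/2}\big).
$$
So the covariances are absolutely summable, and
$$
U_n=\sum_{j\le n}(W_j-\E W_j)=\bar S_n-\sum_{j\le n}(\zeta_j-\E\zeta_j)
$$
converges in $L^2$.

Let $\pi_{m,n}=\prod_{m<j\le n}|\E e^{it\zeta_j}|$. Since $U_m$ is $\cF_m$-measurable,
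$$
|f_n(t)|\le|t|\,\|U_n-U_m\|_2+\pi_{m,n}.
$$
If the series in (b) diverges, let $n\to\infty$ and then $m\to\infty$ to get $f_n(t)\to0$. If it converges, let $\theta_j$ be an argument of $\E e^{it\zeta_j}$. Then
$$
\E\Big|\prod_{m<j\le n}e^{it\zeta_j-i\theta_j}-1\Big|^2=2(1-\pi_{m,n})\to0\qquad(m,n\to\infty).
$$
So $\prod_{j\le n}e^{it\zeta_j-i\theta_j}$ converges in $L^2$, and so does its product with $e^{itU_n}$.
\end{proof}

\section{High order Edgeworth expansions; proof of Theorem \ref{High}}
Under (H2), $\sigma_n\to\infty$ by Theorem \ref{Obs}. Under (H1), fix $\beta\in(0,1]$ with $D_n\ge\beta n$ for large $n$. By \eqref{cum} with $B_n=n$, we have $\sigma_n^2\le Cn$. For small $t>0$, compare \eqref{cum} with \eqref{key1} for $\eps=\beta t^2/2$:
$$
-\tfrac12t^2\sigma_n^2-Cnt^3\le\ln|f_n(t)|\le C-\frac{c\beta t^2n}{2\ln(6/(\beta t^2))}.
$$
Since $t\ln(1/t)\to0$ as $t\to0$, a fixed small $t$ gives $\liminf\sigma_n^2/n>0$.

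In both cases, then, Lemma \ref{Esseen} applies and $\sqrt{D_n}/\ln\sigma_n\to\infty$. Use \eqref{key1} with $\eps=\beta r_0^2/2$ under (H1), and \eqref{key2} under (H2). We get $c'>0$ such that, for large $n$,
$$
|f_n(t)|\le C\exp\big(-c'D_n/\ln(2+|t|)\big)\qquad(|t|\ge r_0).
$$
Let $T_n=e^{2\vartheta\sqrt{D_n}}$ with $12\vartheta^2\le c'$. For large $n$ we have $\ln(2+T_n)\le3\vartheta\sqrt{D_n}$, and so
\begin{equation}\label{tail}
\int_{r_0\le|t|\le T_n}|f_n(t)|\,dt\le CT_ne^{-c'\sqrt{D_n}/(3\vartheta)}\le C/T_n .
\end{equation}
The right side is smaller than any power of $1/\sigma_n$. Lemma \ref{Esseen} with $T=T_n$ gives \eqref{exp}.

For \eqref{short}, let $F$ be continuous and integrable, and suppose that $\hat F(s)=\int F(y)e^{-isy}dy$ is supported in $[-K,K]$. Then
$$
\frac{\sigma_n}{\ell}\,\E F\Big(\frac{S_n-u}{\ell}\Big)=\frac{\sigma_n}{2\pi}\int\hat F(\ell t)e^{-itu}f_n(t)\,dt .
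$$
For $\ell\ge T_n^{-1/2}$ and large $n$ we have $K/\ell\le T_n$. So the range $|t|\ge r_0$ contributes $o(1)$ by \eqref{tail}. On $|t|\le r_0$ substitute $t=\xi/\sigma_n$. By \eqref{cum}, the Gaussian bound in Lemma \ref{Esseen} and dominated convergence, this range contributes $\hat F(0)\varphi((u-\E S_n)/\sigma_n)+o(1)$, uniformly in $u$ and $\ell\le1$. Finally, there are such functions $F_-\le1_{[0,1]}\le F_+$ with $\int(F_+-F_-)$ arbitrarily small, for instance the Beurling--Selberg functions \cite{Va}. This proves \eqref{short}.\qed

\medskip
We close by showing that some growth of $D_n$ is necessary.

\begin{example}\label{Ex}
Let $d=2$, $x=e_1$ and $J\subset\mathbb N$. Put
$$
A_j=s_jO_jK_j,\qquad K_j=\begin{pmatrix}3&b_j\\0&1\end{pmatrix},
$$
where $s_j\in\{1,3\}$ and $b_j\in\{0,1\}$ are uniform. For $j\in J$, the matrix $O_j$ is the identity or the rotation by $\pi/2$, with equal probabilities. For $j\notin J$ it is the identity. All these variables are independent. We take $J=\emptyset$ or $J=\{2^m:m\ge0\}$.

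We first check Assumption \ref{A2}. For a unit vector $y$,
$$
K_n\cdots K_1y=(3^ny_1+I_ny_2,\ y_2),
$$
where $I_n$ is uniform on the integers with $n$ ternary digits in $\{0,1\}$. If $|y_2|\le1/2$, the norm is at least $3^n/2$. If $|y_2|>1/2$, it is at least $1/2$, and for $0\le m\le n$ it is less than $3^m/8$ with probability at most $2^{m-n}$. Indeed, an interval of length less than $3^m/2$ contains at most $2^m$ values of $I_n$. So $\E\sigma(K_n\cdots K_1,y)\ge n\ln3-C$. As the determinant is $3^n$, the mean logarithmic change of distances under $K_n\cdots K_1$ is at most $-n\ln3+C$. Rotations are isometries, and a window of length $n$ contains $O(\ln n)$ points of $J$. So Assumption \ref{A2} holds. The independent scalars $s_j$ and Lemma \ref{var} give $\sigma_n^2\asymp n$.

If $J=\emptyset$, then $D_\infty=0$ and $S_n\in(\ln3)\mathbb Z$, so the non-lattice LLT fails.

Let $J=\{2^m\}$. By \eqref{couple}, $\beta_j\ge1/8$ for $j\in J$. Between points of $J$ the line $e_1$ is fixed, so $\beta_j$ decays exponentially there by Lemma \ref{contr}. Hence $D_n\asymp\ln n\asymp\ln\sigma_n$, and the LLT and the first order expansion hold. However, with probability at least $1/(2n)$ no rotation occurs up to time $n$, and then $S_n=n\ln3+\sum_{j\le n}\ln s_j$. So $S_n$ has an atom of mass at least $cn^{-3/2}\asymp\sigma_n^{-3}$, and \eqref{exp} fails for $p=3$.
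\end{example}

\end{document}
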